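\documentclass[12pt]{article}

\usepackage{times}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\blk}[3]{\langle #1,\,#2,\,#3\rangle}

\begin{document}

\title{Maximal product theorems for semidefinite programs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Many bounds in complexity theory and information theory rest on a semidefinite program whose value
is multiplicative. Lee and Mittal proved a general theorem of this kind for programs with
non-negativity constraints. They assume that the program is bipartite and that its objective is a
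non-negative combination of those constraints, and they ask how far the second assumption can be
relaxed.

Under standard regularity assumptions, we give a necessary and sufficient condition. We construct
multiplicative upper bounds $\beta_\theta$, $0\le\theta\le1$, on the value of a program. A family
with at least one bipartite member obeys the product rule if and only if a single $\beta_\theta$ is
tight on the whole family. The case $\theta=1$ is an explicit semidefinite condition, which needs
neither assumption of Lee and Mittal and is the unique maximal extension of their theorem. The
amortized value of every bipartite program is exactly $\min_\theta\beta_\theta$. By a separate
argument we show that the amortized values of Schrijver's and Szegedy's theta numbers both equal
the Lov\'asz number.
\end{abstract}

\section{Introduction}
A common way to bound the cost of many independent copies of a task is to relax the task to a
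semidefinite program and prove that the value of the relaxation is multiplicative. This is how
Lov\'asz bounded the Shannon capacity \cite{Lov79}. The same plan gives parallel repetition theorems
for several kinds of games \cite{FL92,CSUU07,KRT07} and a direct product theorem for
discrepancy \cite{LSS08}.

Mittal and Szegedy \cite{MS07} found general sufficient conditions for programs with equality
constraints: it is enough that the objective matrix be positive semidefinite, or that the program be
bipartite. Lee and Mittal \cite{LM08} allowed non-negativity constraints in the bipartite case,
provided that the objective lies in the cone they generate. New product theorems continue to be
proved for particular programs by tensoring dual solutions, for example in \cite{MW12,LL26}, but we
know of no characterization of the programs that multiply. Three questions remain, of which the
first and the last come from \cite{LM08}.

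\paragraph{Weaker hypotheses}
How far can the conditions of Lee and Mittal be relaxed? Is there a most general product theorem?

\paragraph{Amortized value}
If the value $\alpha(\pi)$ of a program does not multiply, what is $\lim_k\alpha(\pi^k)^{1/k}$?

\paragraph{Positive semidefinite objectives}
What happens to the other condition of Mittal and Szegedy when non-negativity constraints are added?
The basic example is Schrijver's number $\vartheta^-$, obtained from the Lov\'asz number $\vartheta$
by requiring non-negative entries. Cubitt et al.\ \cite{CMRSSW14} showed that it is not
multiplicative under the strong product, and Sason \cite{Sas25} showed that it can be smaller than
the Shannon capacity.

\medskip
Our answers are as follows. In the first two, programs are assumed to be bounded, strictly feasible,
and of positive value, in the sense of Section~\ref{prelim}.

\paragraph{Weaker hypotheses}
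We define multiplicative quantities $\beta_\theta(\pi)\ge\alpha(\pi)$ for $\theta\in[0,1]$, and let
$\cC_\theta$ be the class of programs on which $\beta_\theta$ is tight. These classes are distinct,
and they are exactly the maximal families that obey the product rule and contain a bipartite program
(Theorems~\ref{main} and~\ref{ends}). The programs of Mittal and Szegedy lie in $\cC_0$. Those of Lee
and Mittal lie in $\cC_1$, and no program outside $\cC_1$ can be added to them. Both of these classes
are described by simple dual certificates.

\paragraph{Amortized value}
The limit equals $\min_\theta\beta_\theta(\pi)$, an expression in one copy of $\pi$. This holds for
every bipartite program, and for every program with only equality constraints whose objective is not
constant. One consequence is that no fixed number of powers suffices to test the product rule, even
for $10$-by-$10$ bipartite programs.

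\paragraph{Positive semidefinite objectives}
For Schrijver's number the product rule fails as badly as it can: for every graph,
$\vartheta^-(G^{\boxtimes k})$ is within a factor polynomial in $k$ of $\vartheta(G)^k$
(Theorem~\ref{theta}). The closest earlier result we know is that of Ac\'in et al.\ \cite{ADRSW17},
who show that $\sup_H\vartheta^-(G\boxtimes H)/\vartheta(H)=\vartheta(G)$. Their graphs $H$ are
blow-ups of the complement of $G$, whereas we have only copies of $G$ to work with.

\medskip
Several ingredients come from earlier work. Two-sided dual solutions are the mechanism behind
\cite{MS07,LM08}, and their block form appears in the programs of Watrous for completely bounded
norms \cite{Wat13}. Lami, Mele, and Regula \cite{LMR24} use nested two-sided inequalities to compute
an amortized entanglement cost, and our $\beta_1$ has a similar shape. The intermediate quantities
come from the complex interpolation method of Calder\'on \cite{Cal64}. The minimum over $\theta$ is
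an analogue of Chernoff's exponent \cite{Che52}, which governs the corresponding question for
weighted $\ell^p$ norms; see \cite{Ull26} for sharp asymptotics in that case.

\section{Preliminaries}
\label{prelim}
For complex matrices we write $M\bullet X=\sum_{x,y}M[x,y]X[x,y]$, with no conjugation. The adjoint
of $M$ is $M^*$, and $M\succeq0$ means that $M$ is Hermitian and positive semidefinite. The symbols
$\le$, $|u|$, and $\re M$ are meant entrywise. The matrix $E_{xy}$ has a one in position $(x,y)$ and
zeros elsewhere. For a list of matrices $\bA=(A_i)$ we put $\bA\bullet X=(A_i\bullet X)_i$ and
$y^T\bA=\sum_iy_iA_i$.

We abbreviate
\[
\blk{Y_1}{M}{Y_2}=\begin{bmatrix}Y_1&M\\M^*&Y_2\end{bmatrix}
\]
and use two elementary facts.
\begin{enumerate}
\item[(B1)] If $\blk{Y_1}{M}{Y_2}\succeq0$ and $\blk{Y_1'}{M'}{Y_2'}\succeq0$, then
$\blk{Y_1\otimes Y_1'}{M\otimes M'}{Y_2\otimes Y_2'}\succeq0$.
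\item[(B2)] Let $M$ be real and symmetric. If $\blk{Y_1}{M}{Y_2}\succeq0$, then
$\frac12\re(Y_1+Y_2)\succeq\pm M$. If $Y\succeq\pm M$, then $\blk{Y}{M}{Y}\succeq0$.
\end{enumerate}
For the first, take a principal submatrix of the tensor product. For the second, evaluate the
quadratic form on vectors $(v,v)$ and $(v,-v)$.

\paragraph{Programs}
A program is a tuple $\pi=(J,\bA,b,\bB)$ of real data, with value
\begin{align*}
\alpha(\pi)={}&\max_X\ J\bullet X\ \text{ such that}\\
&\bA\bullet X=b,\qquad \bB\bullet X\ge0,\qquad X\succeq0,
\end{align*}
where $X$ is real. We take $J$ to be symmetric, and we assume that transposition permutes the
matrices of $\bA$ and permutes those of $\bB$. If $\bB$ is empty, the program is \emph{affine}. As
in \cite{LM08}, the product is
\[
\pi\times\pi'=(J\otimes J',\ \bA\otimes\bA',\ b\otimes b',\ \bB\otimes\bB'),
\]
where the product of two lists consists of all pairwise tensor products. Tensor products of feasible
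solutions are feasible, so $\alpha(\pi\times\pi')\ge\alpha(\pi)\alpha(\pi')$. A family of programs
\emph{obeys the product rule} if
\[
\alpha(\pi_1\times\dots\times\pi_k)=\alpha(\pi_1)\cdots\alpha(\pi_k)
\]
for every $k$ and all members $\pi_1,\dots,\pi_k$, with repetitions allowed.

We call $\pi$ \emph{regular} if some $y^T\bA$ is positive definite, some feasible $X^\circ$ is
positive definite and has $\bB\bullet X^\circ>0$, and $\alpha(\pi)>0$. The first condition makes the
program bounded, and the second is Slater's condition for strong duality \cite{BV04}. Products of
regular programs are regular.

\paragraph{Interpolation}
Let $W$ be a finite-dimensional complex space with norms $\norm{\cdot}_0$ and $\norm{\cdot}_1$. A
function on the strip $0\le\re z\le1$ is \emph{admissible} if it is bounded, continuous, and analytic
in the interior. For $0<\theta<1$, the interpolated norm on $W$ is
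\[
\norm{M}_\theta=\inf\Big\{\max_{j\in\{0,1\}}\ \sup_{t\in\mathbb R}\norm{F(j+it)}_j\ :\
F\text{ admissible},\ F(\theta)=M\Big\}.
\]
For $0\le\theta\le1$, let $|\cdot|_\theta$ be the norm on $W^*$ dual to $\norm{\cdot}_\theta$. We
use the following standard facts \cite{Cal64,BL76}.
\begin{enumerate}
\item[(I1)] $|\cdot|_\theta$ is the norm interpolated between $|\cdot|_0$ and $|\cdot|_1$
\cite[Corollary 4.5.2]{BL76}.
\item[(I2)] $|\xi|_\theta\le|\xi|_0^{1-\theta}|\xi|_1^\theta$. This follows from (I1) with
$F(z)=(|\xi|_0/|\xi|_1)^{z-\theta}\xi$.
\item[(I3)] If a bilinear map between such spaces has norm at most one for the norms of index $0$
and for those of index $1$, then it does so for those of index $\theta$ \cite[Theorem 4.4.1]{BL76}.
\end{enumerate}

\section{A necessary and sufficient condition for the product rule}
We start from the result of Lee and Mittal. A program is \emph{bipartite} if its index set splits
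into two parts so that the matrices of $\bA$ are block diagonal, while $J$ and the matrices of $\bB$
vanish on both diagonal blocks.

\begin{theorem}[Lee and Mittal \cite{LM08}]
\label{LM}
Suppose that $\pi_1,\pi_2$ are bipartite, satisfy strong duality, and have $J_i=u_i^T\bB_i$ for some
$u_i\ge0$. Then $\alpha(\pi_1\times\pi_2)=\alpha(\pi_1)\alpha(\pi_2)$.
\end{theorem}

A feasible solution is positive in two senses, $X\succeq0$ and $\bB\bullet X\ge0$. To each sense we
attach a set of complex matrices. For a regular program $\pi$, let
\begin{align*}
K_0&=\{\Delta:\ \blk{X_1}{\Delta}{X_2}\succeq0\text{ for some Hermitian $X_1,X_2$ with }
\bA\bullet X_1=\bA\bullet X_2=b\},\\
K_1&=\{\Delta:\ |\bB\bullet\Delta|\le\bB\bullet\Gamma\text{ for some real }\Gamma\in K_0\}.
\end{align*}
Both sets are closed and convex, and $K_0$ is compact. Both are invariant under conjugation,
transposition, and multiplication by complex numbers of modulus one. Both contain every feasible
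solution and, because of $X^\circ$, a neighborhood of zero. Let $W$ be the complex span of $\bB$ and
put
\[
\norm{M}_j=\sup_{\Delta\in K_j}|M\bullet\Delta|\qquad(j=0,1).
\]
Then $\norm{\cdot}_0$ is a norm on all matrices and $\norm{\cdot}_1$ is a norm on $W$. Interpolating
on $W$, we define
\[
\beta_\theta(\pi)=\norm{J}_\theta,\qquad
\cC_\theta=\{\pi\text{ regular}:\ \alpha(\pi)=\beta_\theta(\pi)\}\qquad(0\le\theta\le1).
\]
If $J\notin W$, this is read as $\beta_0(\pi)=\norm{J}_0$ and $\beta_\theta(\pi)=\infty$ for
$\theta>0$.

Our converse needs much less than bipartiteness. A \emph{mirror pair} of $\pi$ is a pair of real
matrices $X_+,X_-\succeq0$ with
\[
\bA\bullet X_+=\bA\bullet X_-=b,\qquad \bB\bullet X_+=-\bB\bullet X_-\ge0,\qquad
J\bullet X_+\ne J\bullet X_-.
\]
Every regular bipartite program has one: take an optimal $X_+$ and negate its off-diagonal blocks.
So does every affine program whose objective is not constant on the feasible set.

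\begin{theorem}
\label{main}
The following hold for regular programs.
\begin{enumerate}
\item For every $\theta\in[0,1]$ we have $\alpha(\pi)\le\beta_\theta(\pi)$ and
$\beta_\theta(\pi\times\pi')=\beta_\theta(\pi)\beta_\theta(\pi')$. Hence $\cC_\theta$ obeys the
product rule.
\item Suppose that at least one member of a family has a mirror pair. Then the family obeys the
product rule if and only if it is contained in $\cC_\theta$ for some $\theta\in[0,1]$.
\item If $\pi$ has a mirror pair, then
\[
\lim_{k\to\infty}\alpha(\pi^k)^{1/k}=\min_{0\le\theta\le1}\beta_\theta(\pi).
\]
\end{enumerate}
\end{theorem}

The proof passes through the quantity
\[
\kappa(\pi)=\max\{|J\bullet\Delta|:\ \Delta\in K_0\cap K_1\}.
\]
We state three lemmas about it, deduce the theorem, and then prove the lemmas. All programs in them
are regular.

\begin{lemma}
\label{mult}
Each $\beta_\theta$ is multiplicative, and $\alpha(\pi)\le\kappa(\pi)\le\beta_\theta(\pi)$.
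\end{lemma}

\begin{lemma}
\label{rate}
The function $\theta\mapsto\beta_\theta(\pi)$ is lower semicontinuous on $[0,1]$, and
$\kappa(\pi^k)^{1/k}$ tends to $\min_\theta\beta_\theta(\pi)$.
\end{lemma}

\begin{lemma}
\label{mirror}
If $\rho$ has a mirror pair, there is $c_\rho>0$ such that
$\alpha(\rho^2\times\pi^2)\ge c_\rho\,\kappa(\pi)^2$ for every $\pi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Item~(1) follows from Lemma~\ref{mult} and the supermultiplicativity of $\alpha$. It gives one
direction of item~(2).

For the other direction, let $\rho$ be a member with a mirror pair. Take any members
$\pi_1,\dots,\pi_r$ and let $\pi$ be their product. The product rule and Lemma~\ref{mirror}, applied
to $\pi^k$, give
\[
\alpha(\rho)^2\prod_i\alpha(\pi_i)^{2k}=\alpha(\rho^2\times\pi^{2k})\ge c_\rho\,\kappa(\pi^k)^2.
\]
Take $2k$-th roots and let $k$ grow. By Lemmas~\ref{mult} and~\ref{rate}, some $\theta$ satisfies
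$\prod_i\beta_\theta(\pi_i)\le\prod_i\alpha(\pi_i)$. Since $\beta_\theta(\pi_i)\ge\alpha(\pi_i)>0$,
equality holds for each $i$. Thus, as $\sigma$ ranges over the family, the closed sets
$\{\theta:\beta_\theta(\sigma)\le\alpha(\sigma)\}$ have the finite intersection property. By
compactness they have a common point.

In item~(3) the limit exists by Fekete's lemma, and it is at most $\min_\theta\beta_\theta(\pi)$ by
item~(1). Lemma~\ref{mirror} gives $\alpha(\pi^{2k+2})\ge c_\pi\kappa(\pi^k)^2$, so the reverse
inequality follows from Lemma~\ref{rate}.
\end{proof}

\subsection{Multiplicativity}
\begin{proof}[Proof of Lemma~\ref{mult}]
We first establish dual formulas for the two norms:
\begin{align}
\norm{M}_0&=\min\{\lambda:\ \blk{y_1^T\bA}{M}{y_2^T\bA}\succeq0,\ y_1^Tb=y_2^Tb=\lambda\},
\label{dual0}\\
\norm{M}_1&=\min\{\norm{w^T\bB}_0:\ M=u^T\bB,\ |u|\le w\}\qquad(M\in W).\label{dual1}
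\end{align}
Here $y_1,y_2,u$ are complex vectors and $w$ is real.

The complex span of $\bA$ is closed under transposition and conjugation. So a Hermitian $X$ has
$\bA\bullet X=b$ exactly when $\Tr(YX)=\Tr(YX^\circ)=y^Tb$ for every Hermitian $Y=y^T\bA$. By the
symmetries of $K_0$, the number $2\norm{M}_0$ is the maximum of
$\Tr(\blk{0}{-M}{0}\blk{X_1}{\Delta}{X_2})$ over the block matrices in the definition of $K_0$. This
semidefinite program has the strictly feasible point $\blk{X^\circ}{0}{X^\circ}$. Its value is
therefore the attained minimum of $y_1^Tb+y_2^Tb$ subject to
$\blk{y_1^T\bA}{M}{y_2^T\bA}\succeq0$. If $M\ne0$, both diagonal blocks are nonzero, so both terms
are positive. We are free to replace $(y_1,y_2)$ by $(sy_1,y_2/s)$ for $s>0$, so the two terms are
equal at the minimum. This proves \eqref{dual0}, the case $M=0$ being trivial.

For \eqref{dual1}, let $M=u^T\bB$ and $|u|\le w$. If $\Delta\in K_1$ with witness $\Gamma$, then
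$|M\bullet\Delta|\le(w^T\bB)\bullet\Gamma\le\norm{w^T\bB}_0$. Conversely, $\norm{M}_1$ is the maximum
of $\re(M\bullet\Delta)$ over all $\Delta$ and real $\Gamma\in K_0$ such that each pair
$(B_i\bullet\Gamma,B_i\bullet\Delta)$ lies in the self-dual cone $\{(s,\zeta):s\ge|\zeta|\}$. The
point $\Delta=0$, $\Gamma=X^\circ$ satisfies these constraints strictly. Lagrange duality gives
multipliers with $|u|\le w$ such that
\[
\norm{M}_1=\sup_{\Delta,\ \text{real }\Gamma\in K_0}
\Big(\re\big((M-u^T\bB)\bullet\Delta\big)+(w^T\bB)\bullet\Gamma\Big).
\]
The left side is finite, so $M=u^T\bB$. The right side is then $\norm{w^T\bB}_0$, since $K_0$ is
closed under taking real parts.

By (B1), solutions of \eqref{dual0} can be tensored, and then so can solutions of \eqref{dual1}.
Hence
\begin{equation}
\label{sub}
\norm{M\otimes M'}_j\le\norm{M}_j\norm{M'}_j\qquad(j=0,1).
\end{equation}
Similarly, $\Delta\in K_j(\pi)$ and $\Delta'\in K_j(\pi')$ imply
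$\Delta\otimes\Delta'\in K_j(\pi\times\pi')$: use (B1) for $j=0$, and tensor the witnesses for $j=1$.
So \eqref{sub} is an equality, and $\kappa$ is supermultiplicative.

The functionals $M\mapsto M\bullet\Delta$ on $W$ with $\Delta\in K_j$ form a compact, convex,
balanced set. This set is therefore the unit ball of $|\cdot|_j$. The span of $\bB\otimes\bB'$ is
$W\otimes W'$, and we obtain
\begin{equation}
\label{subdual}
|\xi\otimes\xi'|_j\le|\xi|_j|\xi'|_j\qquad(j=0,1).
\end{equation}
By (I1) and (I3), inequalities \eqref{sub} and \eqref{subdual} hold with any $\theta$ in place of
$j$. If $J\in W$ and $J'\in W'$, choose functionals $\xi,\xi'$ of dual norm one that attain
$\norm{J}_\theta$ and $\norm{J'}_\theta$. Evaluating $\xi\otimes\xi'$ shows that
$\norm{J\otimes J'}_\theta=\norm{J}_\theta\norm{J'}_\theta$. Otherwise $J\otimes J'\notin W\otimes W'$,
because $J$ and $J'$ are nonzero, and both sides are infinite for $\theta>0$. Thus $\beta_\theta$ is
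multiplicative.

The inequalities $\alpha\le\kappa\le\beta_0$ are immediate. Whether $\Delta$ lies in $K_1$ depends
only on the functional it induces on $W$. So for $J\in W$,
\begin{equation}
\label{kappa}
\kappa(\pi)=\max\{|\xi(J)|:\ \xi\in W^*,\ |\xi|_0\le1,\ |\xi|_1\le1\},
\end{equation}
which is at most $\beta_\theta(\pi)$ by (I2).
\end{proof}

\subsection{The growth rate of $\kappa$}
\begin{proof}[Proof of Lemma~\ref{rate}]
Write $\beta_\theta=\beta_\theta(\pi)$. By supermultiplicativity, $\frac1k\log\kappa(\pi^k)$
converges to its supremum $\ell$. By Lemma~\ref{mult}, $\ell\le\log\beta_\theta$ for every $\theta$.

Suppose first that $J\notin W$. Lower semicontinuity is then clear. Choose $\Delta_0\in K_0$ with
$\bB\bullet\Delta_0=0$ and $J\bullet\Delta_0\ne0$. For every $\Delta\in K_0$, the matrix
$\Delta_0\otimes\Delta^{\otimes(k-1)}$ lies in $K_0(\pi^k)\cap K_1(\pi^k)$, with witness $0$. Hence
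$\kappa(\pi^k)\ge|J\bullet\Delta_0|\,\beta_0^{k-1}$ and $\ell=\log\beta_0$.

Now let $J\in W$. To each $k\ge1$ and each functional $\xi$ on $W^{\otimes k}$ with
$\xi(J^{\otimes k})\ne0$, attach the point $p=(p_0,p_1)$ given by
\[
p_j=\frac1k\log\frac{|\xi(J^{\otimes k})|}{|\xi|_j}.
\]
Let $S\subseteq\mathbb R^2$ be the set of these points. We claim that
\begin{equation}
\label{support}
\log\beta_\theta=\sup_{p\in S}\big((1-\theta)p_0+\theta p_1\big)\qquad(0\le\theta\le1).
\end{equation}

The claim implies the lemma. Indeed, a supremum of affine functions is lower semicontinuous. Next,
\eqref{kappa} shows that every $p\in S$ has $\min(p_0,p_1)\le\ell$. Suppose that points $p^{(i)}$ come
from functionals $\xi_i$ on $k_i$ copies, and that $q_i\ge0$ are rational weights with sum one.
Choose $N$ so that each $Nq_i/k_i$ is an integer. By \eqref{subdual}, the point attached to
$\bigotimes_i\xi_i^{\otimes Nq_i/k_i}$ is at least $\sum_iq_ip^{(i)}$ in both coordinates. It follows
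that the convex hull of $S$ misses the open quadrant $\{p_0>\ell,\ p_1>\ell\}$. A separating line has
a non-negative normal, which we scale to $(1-\theta,\theta)$. Then \eqref{support} gives
$\log\beta_\theta\le\ell$.

It remains to prove \eqref{support}. The right side is at most the left side by (I2) and
Lemma~\ref{mult}. For $\theta\in\{0,1\}$, equality is attained with $k=1$. For $0<\theta<1$ we use
the Fourier argument that relates complex and real interpolation (compare \cite[Section 4.7]{BL76}).
Fix $0<\gamma<\beta_\theta$. By (I1) there is an admissible $W^*$-valued function $\Phi$ with
$\Phi(\theta)(J)=\gamma$ and $|\Phi(j+it)|_j\le1$ for $j=0,1$ and all $t$. For $k\ge1$ and real $s$,
let
\[
\xi_s=\frac1{2\pi}\int_{-\infty}^{\infty}e^{(z-\theta)^2-sz}\,\Phi(z)^{\otimes k}\,dt,
\qquad z=x+it.
\]
By Cauchy's theorem this does not depend on $x\in[0,1]$. We have $|e^{(z-\theta)^2}|\le e^{1-t^2}$
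and $\int e^{1-t^2}dt<2\pi$. Taking $x=0$ and $x=1$ and using \eqref{subdual}, we find
\begin{equation}
\label{pieces}
|\xi_s|_0\le1,\qquad|\xi_s|_1\le e^{-s}.
\end{equation}
So $f(s)=e^{s\theta}\xi_s(J^{\otimes k})$ satisfies
$|f(s)|\le\min\{\beta_0^ke^{s\theta},\ \beta_1^ke^{-s(1-\theta)}\}$. In particular $f$ is integrable,
and Fourier inversion on the line $x=\theta$ gives $\int f(s)\,ds=\gamma^k$. The same bound gives a
constant $L$, independent of $k$, with $\int_{|s|>Lk}|f(s)|\,ds\le\gamma^k/2$. Hence
$|f(s)|\ge\gamma^k/(4Lk)$ for some $s$. By \eqref{pieces}, the point attached to this $\xi_s$ has
\[
(1-\theta)p_0+\theta p_1\ \ge\ \frac1k\log|f(s)|\ \ge\ \log\gamma-\frac{\log(4Lk)}k.
\]
Let $k\to\infty$ and then $\gamma\to\beta_\theta$.
\end{proof}

\subsection{Building feasible solutions}
A matrix in $K_0\cap K_1$ may violate every constraint of $\pi$. We now show that one factor with a
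mirror pair repairs all of these violations, at a cost that does not depend on $\pi$.

\begin{proof}[Proof of Lemma~\ref{mirror}]
Choose $\Delta\in K_0\cap K_1$ with $J\bullet\Delta=\kappa(\pi)$, and let $\Gamma$ be a witness for
$\Delta\in K_1$. Replacing them by the symmetric parts of $\re\Delta$ and $\Gamma$, we may assume that
both are real and symmetric. The two matrices $(\Gamma\pm\Delta)/2$ lie in $K_0$ and satisfy the
non-negativity constraints, and their objective values differ by $\kappa(\pi)$. So one of them,
$\Lambda$, has
\[
\Lambda\in K_0,\qquad\bB\bullet\Lambda\ge0,\qquad|J\bullet\Lambda|\ge\kappa(\pi)/2.
\]
By (B2) there is a real $X$ with $\bA\bullet X=b$ and $X\succeq\pm\Lambda$.

Let $X_\pm$ be a mirror pair of $\rho=(J',\bA',b',\bB')$, and put $Q=(X_++X_-)/2$ and
$R=(X_+-X_-)/2$. Then
\[
\bA'\bullet Q=b',\qquad\bB'\bullet Q=0,\qquad\bA'\bullet R=0,\qquad\bB'\bullet R\ge0.
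\]
It follows that both $Q\otimes X$ and
\[
Q\otimes X+R\otimes\Lambda=\tfrac12X_+\otimes(X+\Lambda)+\tfrac12X_-\otimes(X-\Lambda)
\]
are feasible for $\rho\times\pi$. For the second matrix, the left side verifies the linear
constraints and the right side is positive semidefinite. The two objective values differ by
$(J'\bullet R)(J\bullet\Lambda)$, so one of them has absolute value at least
$|J'\bullet R|\,\kappa(\pi)/4$. The tensor square of that solution proves the lemma with
$c_\rho=(J'\bullet R)^2/16$.
\end{proof}

The mirror pair cannot simply be omitted from Theorem~\ref{main}. Consider the affine program on
$2$-by-$2$ matrices whose constraints fix each entry so that $X=I$, with $J=\mathrm{diag}(2,-1)$.
All of its powers have value $1$, but $\min_\theta\beta_\theta=\beta_0=3$.

\subsection{The maximal classes}
We next describe the two extreme classes and show that every $\theta$ is needed.

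\begin{theorem}
\label{ends}
The following hold for regular programs.
\begin{enumerate}
\item $\pi\in\cC_0$ if and only if some real $y$ has $y^Tb=\alpha(\pi)$ and $y^T\bA\succeq\pm J$.
\item $\pi\in\cC_1$ if and only if there are real vectors $y,u,w$ with
\begin{equation}
\label{cert}
y^Tb=\alpha(\pi),\qquad J=u^T\bB,\qquad|u|\le w,\qquad y^T\bA\succeq\pm w^T\bB.
\end{equation}
\item The classes $\cC_\theta$ are distinct, and each is maximal among families that obey the
product rule.
\item A family containing all regular programs covered by Theorem~\ref{LM} obeys the product rule if
and only if it is contained in $\cC_1$.
\end{enumerate}
\end{theorem}

\begin{proof}
For real symmetric $M$, formula \eqref{dual0} and (B2) give
\begin{equation}
\label{real}
\norm{M}_0=\min\{y^Tb:\ y\text{ real},\ y^T\bA\succeq\pm M\}.
\end{equation}
This proves item~(1). In \eqref{dual1} with $M=J$ we may replace $u$ by its real part. We may also
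average $(u,w)$ with its image under the permutation induced by transposition. This makes $w^T\bB$
symmetric without increasing its norm, and item~(2) follows from \eqref{real}.

For the other items we use bipartite programs on $2d$-by-$2d$ matrices whose only equality constraint
is $\Tr X=2$. Let $N_i=(E_{i,d+i}+E_{d+i,i})/2$ and $x_i=N_i\bullet X$. As $X$ ranges over the
positive semidefinite matrices of trace two, $x$ ranges over the ball $\sum_i|x_i|\le1$. For real $x$
in this ball, the matrix $2\sum_ix_iN_i$ lies in $K_0$ and has coordinates $x$. Let $\xi_i$ be the
functional that reads the coefficient of $N_i$. Then
\begin{equation}
\label{example}
|\xi_i|_0\le1,\qquad\Big\lVert\sum_ic_iN_i\Big\rVert_0\le\max_i|c_i|\quad\text{for complex }c_i,
\end{equation}
where the second bound comes from using multiples of $I$ in \eqref{dual0}.

For $1\le a\le2$ and $1/3\le c\le1$, let $\tau(a,c)$ be the program with $d=5$ that maximizes
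$x_1+ax_3+cx_5$ subject to
\[
x_1\ge0,\qquad x_2\pm2x_3\ge0,\qquad x_4\pm x_5/3\ge0.
\]
It is regular. Its objective is at most $x_1+x_2+|x_5|$, and $x_1=1$ is feasible, so its value is $1$.
We claim that
\begin{equation}
\label{tau}
\beta_\theta(\tau(a,c))=\max\{1,\ a2^{-\theta},\ c3^\theta\}.
\end{equation}
The witnesses $2N_2$ and $2N_4$ show that $|\xi_3|_1\le2$ and $|\xi_5|_1\le1/3$. With (I2) and
$\beta_\theta\ge\alpha$, this gives the lower bound. For the upper bound, expand in the five
constraint matrices and use \eqref{dual1} with $w=|u|$ to get
\[
\norm{N_1+c_3N_3+c_5N_5}_1\le\big\lVert N_1+\tfrac12|c_3|N_2+3|c_5|N_4\big\rVert_0.
\]
By \eqref{example}, the function $F(z)=N_1+a2^{z-\theta}N_3+c3^{\theta-z}N_5$ is then bounded by the
right side of \eqref{tau} on both boundary lines, in the respective norms. This proves \eqref{tau}.

In particular, $\tau(2^\theta,3^{-\theta})$ lies in $\cC_\theta$ and in no other class. A family that
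contains it and obeys the product rule is contained in $\cC_\theta$, by Theorem~\ref{main}. This
proves item~(3).

For item~(4), take $d=2$ and a positive integer $m$, and maximize $x_1$ subject to $x_1\ge0$ and
$x_2-mx_1\ge0$. This regular program is covered by Theorem~\ref{LM} and has value $1/(m+1)$. A witness
with coordinates proportional to $(1,2m)$ gives $|\xi_1|_1\le2m+1$, so
$\beta_\theta\ge(2m+1)^{-\theta}$. If $\cC_\theta$ contains all these programs, then
$(2m+1)^\theta\ge m+1$ for all $m$, and so $\theta=1$. Now apply Theorem~\ref{main}.
\end{proof}

Condition \eqref{cert} implies the product rule even without regularity. Every feasible $X$ has
$J\bullet X\le(w^T\bB)\bullet X\le y^Tb$, and the last three conditions in \eqref{cert} are preserved
by tensor products, by (B1) and (B2). Theorem~\ref{LM} is the special case in which $u\ge0$ and
$w=u+z$, where $y$ and $z\ge0$ form an optimal dual solution, $y^T\bA\succeq J+z^T\bB$.
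Bipartiteness then supplies the inequality with the other sign. The extension is strict even among
bipartite programs: $\tau(2,1/3)$ lies in $\cC_1$, but its objective is outside the cone generated
by $\bB$.

\section{Applications}
We draw two consequences of Theorem~\ref{main}. We then treat the theta numbers, which need a further
construction.

\subsection{Affine programs}
Mittal and Szegedy \cite{MS07} obtain their product theorems from an optimal dual solution with
$y^T\bA\succeq\pm J$. If all powers are to multiply, such a solution must exist, apart from the case
of a constant objective.

\begin{corollary}
Let $\pi$ be a regular affine program whose objective is not constant on the feasible set. Then
\[
\lim_{k\to\infty}\alpha(\pi^k)^{1/k}=\min\{y^Tb:\ y^T\bA\succeq\pm J\}.
\]
In particular, $\alpha(\pi^k)=\alpha(\pi)^k$ for all $k$ if and only if some optimal dual solution
satisfies $y^T\bA+J\succeq0$.
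\end{corollary}

\begin{proof}
The program has a mirror pair, and $W=\{0\}$. Apply Theorem~\ref{main} and \eqref{real}.
\end{proof}

\subsection{Testing finitely many powers}
The conditions of \cite{MS07,LM08}, like \eqref{cert}, assert that a finite system of polynomial
inequalities has a solution. For programs of a fixed size, any condition of this kind defines a
semialgebraic set, by the Tarski--Seidenberg theorem. No such condition can be both necessary and
sufficient.

\begin{corollary}
The regular bipartite programs on $10$-by-$10$ matrices, with one equality and five non-negativity
constraints, that satisfy $\alpha(\pi^k)=\alpha(\pi)^k$ for all $k$ do not form a semialgebraic set.
For every $r$, some regular bipartite program of this size satisfies the equality for all $k\le r$
but not for all $k$.
\end{corollary}

\begin{proof}
By \eqref{tau} and Theorem~\ref{main}, all powers of $\tau(a,c)$ multiply exactly when
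$c\le a^{-\eta}$, where $\eta=\log_23$. If this subset of $[1,2]\times[1/3,1]$ were semialgebraic, a
nonzero polynomial would vanish on an arc of the curve $c=a^{-\eta}$. But $\eta$ is irrational, so the
functions $a^{i-j\eta}$ have distinct exponents and are linearly independent on every interval. This
proves the first statement. The set of $(a,c)$ for which the first $r$ powers multiply is
semialgebraic, so it is strictly larger.
\end{proof}

\subsection{The numbers of Schrijver and Szegedy}
Let $G$ be a graph and let $\Omega$ be the all-ones matrix. The Lov\'asz number has the two
descriptions \cite{Lov79,Knu94}
\begin{align*}
\vartheta(G)&=\max\{\Omega\bullet P:\ P\succeq0,\ \Tr P=1,\ P\text{ vanishes on the edges of }G\}\\
&=\min\{\max_vX[v,v]:\ X\succeq\Omega,\ X\text{ vanishes on the edges of }\overline G\}.
\end{align*}
Adding $P\ge0$ to the first gives Schrijver's number $\vartheta^-(G)$ \cite{Sch79,MRR78}. Adding
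$X\ge0$ to the second gives Szegedy's number $\vartheta^+(G)$ \cite{Sze94}.

Call a pair of vertices \emph{near} if they are equal or adjacent, and \emph{far} otherwise. In the
strong power $G^{\boxtimes k}$, a pair is near if it is near in every coordinate. The disjunctive
power $G^{*k}$ is the complement of $\overline G^{\boxtimes k}$. It is known that
$\vartheta(G^{\boxtimes k})=\vartheta(G^{*k})=\vartheta(G)^k$ \cite{Lov79,Knu94}.

Write the program for $\vartheta^-(G)$ with $\bB$ consisting of all the $E_{vw}$, and $\bA$ consisting
of $I$ and the $E_{vw}$ for adjacent $v,w$. Its $k$-th power has value $\vartheta^-(G^{\boxtimes k})$,
since non-negative entries with sum zero must all vanish. The objective is positive semidefinite and
lies in the cone generated by $\bB$. The program has no mirror pair, so Theorem~\ref{main} does not
apply. We can still find its amortized value.

\begin{theorem}
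\label{theta}
For every graph $G$ there is a constant $c$ such that, for all $k\ge2$,
\[
k^{-c}\,\vartheta(G)^k\ \le\ \vartheta^-(G^{\boxtimes k})\ \le\ \vartheta(G)^k\ \le\
\vartheta^+(G^{*k})\ \le\ k^c\,\vartheta(G)^k.
\]
In particular, $\vartheta^-(G^{\boxtimes k})=\vartheta^-(G)^k$ for all $k$ if and only if
$\vartheta^-(G)=\vartheta(G)$.
\end{theorem}

Both outer inequalities come from a lemma that removes negative entries at polynomial cost.

\begin{lemma}
\label{positive}
Let $X\succeq\Omega$ be real and vanish on the edges of a graph $H$. There is a constant $c$ such that
for every $k\ge2$ some entrywise non-negative $X_k\succeq\Omega^{\otimes k}$ vanishes on the edges of
$H^{\boxtimes k}$ and satisfies $X_k[x,x]\le k^cX^{\otimes k}[x,x]$ for all $x$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theta}]
The inner inequalities follow from $\vartheta^-\le\vartheta\le\vartheta^+$. The last one is
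Lemma~\ref{positive} with $H=\overline G$ and an optimal $X$.

For the first, let $P$ be optimal for $\vartheta(G)$ and put $a=P\mathbf 1/\sqrt{\vartheta(G)}$, where
$\mathbf 1$ is the all-ones vector. Then $\sum_va_v=\sqrt{\vartheta(G)}$, and $P\succeq aa^T$ by the
Cauchy--Schwarz inequality. Apply the lemma to the subgraph induced on the support of $a$, with
$X[v,w]=P[v,w]/(a_va_w)$. Let $g=|a|^{\otimes k}$ and $P_k[x,y]=g_xg_yX_k[x,y]$, extended by zeros to
all of $G^{\boxtimes k}$. The matrix $P_k$ is entrywise non-negative, vanishes on edges, and has trace
at most $k^c$. Also $P_k\succeq gg^T$, so its entries sum to at least
$(\sum_v|a_v|)^{2k}\ge\vartheta(G)^k$. Dividing $P_k$ by its trace finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{positive}]
The idea is to move from $\Omega$ toward the diagonal of $X$ in $O(\log k)$ steps. Each step shrinks
the entries on edges and costs a factor that does not depend on $k$.

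Let $H$ have $n$ vertices. Let $D\succeq I$ be the diagonal part of $X$, and let $R$ be the $0/1$
matrix of far pairs. Choose $0<\varepsilon<1$ with $\varepsilon|X[v,w]-1|\le1$ for all $v,w$. Put
$q=1-\varepsilon$, $t=\varepsilon/n$, and $\delta=t/(1+t)$. For $j\ge0$ define
\[
Z_j=q^j\Omega+(1-q^j)D,\qquad U_j=Z_j+\varepsilon q^j(X-\Omega),\qquad V_j=Z_j+tq^jR.
\]
These matrices have the following properties.
\begin{enumerate}
\item All three are entrywise non-negative, and $U_j\succeq Z_j\succeq0$.
\item For $j\ge1$ we have $V_j\succeq\varepsilon I-tnI=0$.
\item On near pairs $X$ agrees with $D$, so there $U_j=Z_{j+1}$ and $V_j=Z_j$.
\item On far pairs $V_j=(1+t)Z_j$.
\end{enumerate}
For $j\ge1$ consider
\[
T_j=U_j^{\otimes k}-Z_j^{\otimes k}+\frac1{1+t}V_j^{\otimes k}.
\]
By the first two properties, $T_j\succeq0$. A far pair of $H^{\boxtimes k}$ is far in some coordinate,
so on such a pair $V_j^{\otimes k}\ge(1+t)Z_j^{\otimes k}$ and $T_j$ is non-negative. On near pairs,
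$T_j$ agrees with $Z_{j+1}^{\otimes k}-\delta Z_j^{\otimes k}$.

Let $m$ be the least positive integer with $q^m\le1/(nk)$, and set
\[
T=U_0^{\otimes k}+\sum_{j=1}^{m-1}\delta^{-j}T_j.
\]
Then $T\succeq U_0^{\otimes k}\succeq\Omega^{\otimes k}$, and $T$ is non-negative on far pairs. On near
pairs the sum telescopes to $\delta^{1-m}Z_m^{\otimes k}$.

It remains to clear the edges. Let $Y$ agree with $Z_m^{\otimes k}$ on the edges of $H^{\boxtimes k}$
and vanish elsewhere. The matrix $D^{-1/2}Z_mD^{-1/2}$ has diagonal entries in $[0,1]$ and
off-diagonal entries in $[0,q^m]$. So in each row of its $k$-th tensor power, the off-diagonal entries
sum to at most $(1+nq^m)^k-1\le e-1<2$. The largest row sum of a non-negative symmetric matrix bounds
its eigenvalues, and hence $Y\preceq2D^{\otimes k}$. Define
\[
X_k=T+\delta^{1-m}\big(2D^{\otimes k}-Y\big).
\]
Then $X_k\succeq T\succeq\Omega^{\otimes k}$. This matrix vanishes on edges and agrees with $T$ on far
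pairs. Its diagonal lies between $0$ and that of $3\delta^{1-m}D^{\otimes k}$. Finally, $\delta$ and
$q$ do not depend on $k$, and $m=O(\log k)$, so $3\delta^{1-m}\le k^c$ for a suitable $c$.
\end{proof}

Schrijver's number bounds the entanglement-assisted independence number \cite{CMRSSW14}, so its
amortized value bounds the entanglement-assisted Shannon capacity. A recent preprint \cite{EA26}
reports that this capacity can be smaller than $\vartheta$. By Theorem~\ref{theta}, the amortized
Schrijver bound never detects such a gap.

\section{Conclusion}
For regular programs, every product theorem that covers a bipartite program is a special case of the
product theorem for some $\cC_\theta$. The theorems of Mittal and Szegedy and of Lee and Mittal belong
to the two ends of this interval.

Our converse leaves out programs that are not regular, and families in which no member has a mirror
pair. Theorem~\ref{theta} settles the amortized value of one such program, but we do not have a
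general formula. A natural next case is the first relaxation of Feige and Lov\'asz \cite{FL92}, in
which both the equality and the non-negativity constraints involve the whole matrix. We would also
like to know whether $\min_\theta\beta_\theta$ can be approximated in polynomial time. The quantities
$\beta_0$ and $\beta_1$ are given by semidefinite programs, while the intermediate ones are defined by
optimizing over analytic functions.

\end{document}
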